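\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}

\def\xslash#1{{\rlap{$#1$}/}}
\def\half{\frac{1}{2}}
\def\RE{{\rm Re}\,}
\def\IM{{\rm Im}\,}

\begin{document}

\title{Wave-function renormalization prescription for unstable particles with CP violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pole of the propagator leaves the ratio of the incoming and outgoing Wave-function Renormalization Constants (WRC) of an unstable particle undetermined. It is usually fixed by a symmetric condition of the type $\bar Z=Z$. We show that such conditions fail when CP is violated. For the top quark of the standard model we obtain closed two-loop formulas. They show that the condition cannot hold for both chiralities, and that imposing it on one chirality, or on their mean, makes the decay rate ultraviolet divergent. We give a two-loop ratio which makes the rate finite and gauge independent. We also show that no rule based on a particle's own propagator is gauge independent in all renormalizable gauges. A condition on the pole amplitudes, which equates particle and antiparticle widths, makes the moduli of all amplitudes finite and gauge independent to all orders. It reduces to $\bar Z=Z$ when time reversal is a symmetry.
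\end{abstract}

\maketitle

\section{Introduction}

The residue of a propagator determines only the product of the incoming and outgoing WRC. For a stable particle hermiticity fixes their ratio up to a phase. For an unstable particle the absorptive part of the self energy destroys this relation \cite{EMT}, and another condition is needed. For fermions the WRC are flavor matrices,
\begin{equation}
 Z^{\half}=Z^{L\half}\gamma_L+Z^{R\half}\gamma_R\,,\qquad
 \bar Z^{\half}=\bar Z^{L\half}\gamma_R+\bar Z^{R\half}\gamma_L\,,
\end{equation}
where $\gamma_{L,R}$ are the chiral projectors. Espriu, Manzano and Talavera \cite{EMT} found that the one-loop on-shell conditions leave
\begin{equation}
 \alpha_i=\tfrac12\left(\delta Z^L_{ii}+\delta Z^R_{ii}-\delta\bar Z^L_{ii}-\delta\bar Z^R_{ii}\right)
 \label{alpha}
\end{equation}
free, and they chose $\alpha_i=0$. The same choice is made for charginos in Ref.~\cite{BFMW}. Zhou \cite{Zhou} argued from CPT and charge conjugation that the diagonal WRC of bosons and fermions obey
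\begin{equation}
 \bar Z=Z\,,\qquad \bar Z^L=Z^L\,,\qquad \bar Z^R=Z^R\,.
 \label{zhou}
\end{equation}
He tested gauge independence in two processes at one loop, and later imposed Eqs.~(\ref{zhou}) at the complex pole \cite{Zhou2}. Kniehl \cite{Kniehl} solved the pole conditions to all orders with flavor mixing. He proposed to remove the remaining freedom by
\begin{equation}
 \bar Z^{R\half}_{ii}=Z^{R\half}_{ii}\,,
 \label{kniehl}
\end{equation}
in the basis where the bare mass matrix is diagonal. Lewandowski's all-order construction \cite{Lew} leaves the same factor arbitrary. The recent complete set of two-loop electroweak renormalization constants \cite{Chen} assumes a unit CKM matrix and CP conservation.

The complex pole and the residue of a complete resonant amplitude are known to be gauge independent to all orders \cite{GG,GKS}. That residue is a production amplitude times a decay amplitude, so the undetermined factor cancels in it. A decay rate or a CP asymmetry needs the two amplitudes separately. To our knowledge it has not been shown that any of the above conditions separates them consistently beyond one loop when CP is violated.

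We show that none of them does, and we give a prescription which does. Section II defines the WRC and isolates the undetermined factor. Section III fixes it to all orders. Section IV treats $W$ decay in a CP-odd gauge and top decay at two loops, and contains the main results, Eqs.~(\ref{Wresult}), (\ref{rho}), (\ref{ellR}) and (\ref{pole}). Section V is the conclusion.

\section{Definition of wave-function renormalization constants at the complex pole}

We work order by order in perturbation theory, under the following assumptions. The regularization respects BRST symmetry. Infrared singularities are regulated so that the poles are simple, as in Ref.~\cite{Lew}, and ``finite'' means ultraviolet finite. The tree-level mass of an unstable particle $X$ is not at a decay threshold and differs from the masses of the fields with which $X$ mixes. Tadpole graphs are included, and the parameters of the Lagrangian are held fixed when the gauge is varied. We exclude gauges in which an unphysical channel is open at the mass of a stable particle.

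For bosons let $iG_{AB}(s)$, with $s=p^2$, be the propagator matrix of the fields $\phi_A$ which carry the quantum numbers of $X$. For vector bosons we take the transverse part. The residue at the pole has rank one \cite{Lew}:
\begin{equation}
 G_{AB}(s)\sim\frac{\zeta_A\bar\zeta_B}{s-s_p}\,,\qquad s_p=m^2-im\Gamma\,.
 \label{res}
\end{equation}

For fermions the inverse propagator is $\xslash p(a_L\gamma_L+a_R\gamma_R)-b_L\gamma_L-b_R\gamma_R$. In the rest frame and for a fixed spin component it is a matrix in chirality and flavor,
\begin{equation}
 G^{-1}=\begin{pmatrix} w\,a_L&-b_R\\ -b_L&w\,a_R\end{pmatrix},\qquad w=\sqrt s\,.
 \label{matrix}
\end{equation}
Eq.~(\ref{res}) then holds with an extra factor $\sqrt{s_p}$. For the fermion $i$ one has $\zeta^{L,R}_j=Z^{L,R\half}_{ji}$ and $\bar\zeta^{L,R}_j=\bar Z^{L,R\half}_{ij}$.

An amplitude ${\cal M}$ is an amputated Green function with every leg at its pole. Each incoming $X$ or outgoing $\bar X$ is contracted with $\zeta$, and each outgoing $X$ or incoming $\bar X$ with $\bar\zeta$. Eq.~(\ref{res}) allows the rescaling
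\begin{equation}
 \zeta\to c_X\zeta\,,\qquad \bar\zeta\to c_X^{-1}\bar\zeta\,,\qquad
 {\cal M}\to\prod_X c_X^{\nu_X}\,{\cal M}\,,
 \label{scale}
\end{equation}
where $\nu_X$ is the number of factors $\zeta$ minus the number of factors $\bar\zeta$. For self-conjugate particles only a sign is free \cite{KnMaj,Lew}, and for stable particles only a phase. Otherwise $|c_X|$ is free. It multiplies the decay rates of $X$ by $|c_X|^2$ and those of $\bar X$ by $|c_X|^{-2}$.

We now vary a gauge parameter $\xi$. The argument is the usual one for the Nielsen identities \cite{Nielsen,GG}, with the factor $c_X$ kept explicit. One has $\partial_\xi{\cal L}={\sf s}\Psi$, where ${\sf s}$ is the BRST operator and $\Psi$ has ghost number $-1$. Therefore
\begin{equation}
 \partial_\xi\langle\phi_1\cdots\phi_n\rangle=\sum_r\langle\phi_1\cdots\delta\phi_r\cdots\phi_n\rangle\,,\qquad
 \delta\phi=i\int\! d^dx\,\Psi(x)\;{\sf s}\phi\,.
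 \label{nielsen}
\end{equation}
The pole at $s_p$ in leg $r$ comes from graphs in which $\delta\phi_r$ is joined to the rest by a single full propagator. A ghost line runs from ${\sf s}\phi_r$ to $\Psi$, so both lie on the same side of that propagator. Call this part of the graph $\Lambda(s)$, or $\bar\Lambda(s)$ for a conjugate field. Then $\partial_\xi G=\Lambda G+G\bar\Lambda$, up to terms regular at $s_p$. The right side has no double pole, so $\partial_\xi s_p=0$. The simple pole gives
$(\partial_\xi\zeta-\Lambda\zeta)\bar\zeta+\zeta(\partial_\xi\bar\zeta-\bar\zeta\bar\Lambda)=0$. Hence there is a number $\omega_X$ such that
\begin{equation}
 \partial_\xi\zeta=\Lambda\zeta+\omega_X\zeta\,,\qquad
 \partial_\xi\bar\zeta=\bar\zeta\bar\Lambda-\omega_X\bar\zeta\,.
 \label{omega}
\end{equation}
The multiple residue of the Green function in Eq.~(\ref{nielsen}) is ${\cal M}$ times one vector for each leg. A leg contracted with $\zeta$ leaves a factor $\bar\zeta$, and conversely. When Eqs.~(\ref{omega}) are inserted, all terms with $\Lambda$ and $\bar\Lambda$ cancel, and we obtain
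\begin{equation}
 \partial_\xi{\cal M}=\sum_X\nu_X\,\omega_X\,{\cal M}\,.
 \label{dM}
\end{equation}

Thus a change of gauge acts on all amplitudes as one rescaling (\ref{scale}). The same proof applies to a local field redefinition, for which Eq.~(\ref{nielsen}) holds with a local $\delta\phi$ (compare Ref.~\cite{GS}). The statement also holds for the linear map between bare and renormalized fields, since that map cancels between the amputated function and the vectors $\zeta,\bar\zeta$. A prescription is therefore gauge independent for rates exactly when it gives $\RE\omega_X=0$.

\section{Determination of the wave-function renormalization constants}

Choose a finite set ${\cal F}$ of two-body helicity states with the spin of $X$, at least one of which couples to $X$ at tree level. The particles in these states must be stable, self-conjugate, or already normalized. Let ${\cal V}_f(s)$ and $\bar{\cal V}_f(s)$ be the amputated vertices for decay into $f$ and production from $f$, each including the square root of the phase-space factor. Define
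\begin{equation}
 D_f={\cal V}_f(s_p)\,\zeta\,,\qquad P_f=\bar\zeta\,\bar{\cal V}_f(s_p)\,,\qquad
 \|D\|^2=\sum_{f\in{\cal F}}|D_f|^2\,.
\end{equation}
Up to a common factor, the $|D_f|^2$ are partial widths defined by pole residues, in the spirit of Ref.~\cite{GKS}. By CPT, the $|P_f|^2$ are the partial widths of $\bar X$ into the conjugate states.

The matrix ${\cal R}_{ff'}=D_fP_{f'}$ is unchanged by Eq.~(\ref{scale}). Suppose that a rule fixes $\|D\|/\|P\|$ as a function $\chi({\cal R})$, that it does not depend on the orthonormal basis of the channels, and that it is the same for $X$ and $\bar X$. Exchanging $X$ and $\bar X$ exchanges $D$ and $P$, so $\chi({\cal R}^T)=1/\chi({\cal R})$. In a suitable orthonormal basis, with first vector along $D$, the only nonzero row of ${\cal R}$ is
\[
 \left({\rm tr}\,{\cal R},\ \sqrt{{\rm tr}\,{\cal R}^\dagger{\cal R}-|{\rm tr}\,{\cal R}|^2},\ 0,\dots,0\right).
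\]
The matrix ${\cal R}^T$ has the same normal form, so $\chi({\cal R}^T)=\chi({\cal R})$. The only such rule is therefore
\begin{equation}
 \|D\|=\|P\|\,.
 \label{cond}
\end{equation}
We take this as the renormalization condition. The relation itself is familiar for an isolated resonance with constant couplings \cite{ZGF}, and CPT relations between widths have been used to check one-loop WRC \cite{Liu,EMT}.

Starting from any factorization (\ref{res}), Eq.~(\ref{cond}) is solved by $|c_X|^2=\|P\|/\|D\|$. This is a power series with leading term one, and it fixes the WRC up to a phase. Now impose Eq.~(\ref{cond}) in two gauges, or for two choices of fields. By Sec.~II the two sets of amplitudes differ by a rescaling (\ref{scale}). By induction on the species, the factors belonging to the decay products are phases. So $\|D\|/\|P\|$ changes by $|c_X|^2$, and Eq.~(\ref{cond}) forces $|c_X|=1$. This applies in particular to bare and renormalized fields, and for the latter every quantity is finite. We conclude that \emph{with Eq.~(\ref{cond}) the modulus of every amplitude, with any number of unstable legs, is finite, gauge independent and invariant under local field redefinitions, to all orders}. The proof is unchanged if ${\cal F}$ contains many-body amplitudes at prescribed kinematics, as is needed for a particle like the muon.

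Suppose that the Lagrangian, including the gauge fixing, is invariant under time reversal. The phases of the fields can then be chosen so that $G=G^T$, and we may take $\bar\zeta=\zeta^T$ for every species. The two-body helicity vertices obey $\bar{\cal V}_f={\cal V}_f^T$ up to constant phases \cite{JW}. Hence $|P_f|=|D_f|$, and Eq.~(\ref{cond}) holds. In such theories Eqs.~(\ref{zhou}), taken at the complex pole, are thus valid to all orders and for all processes.

In general we measure the departure from $\bar Z=Z$ by
\begin{equation}
 \ell_A=\ln|\zeta_A/\bar\zeta_A|\,,
\end{equation}
where $\phi_A$ is a field which couples to $X$ at tree level. Unitarity gives a useful formula for it. Assume that ${\cal F}$ contains all open channels, that these consist of two stable particles, and that no unphysical channel is open. Put
\begin{equation}
 F_f(s)=\frac{({\cal V}_fG)_A}{G_{AA}}\,,\qquad \bar F_f(s)=\frac{(G\bar{\cal V}_f)_A}{G_{AA}}\,.
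\end{equation}
These functions are regular at the pole, with $F_f(s_p)=D_f/\zeta_A$ and $\bar F_f(s_p)=P_f/\bar\zeta_A$. For real $s$, the spectral density of $\phi_A$ can be computed with out-states or with in-states, which gives $\|F(s)\|=\|\bar F(s)\|$. Eq.~(\ref{cond}) therefore becomes
\begin{equation}
 \ell_A=\ln\frac{\|\bar F(s_p)\|}{\|\bar F(m^2)\|}-\ln\frac{\|F(s_p)\|}{\|F(m^2)\|}\,.
 \label{exact}
\end{equation}
Every term in the expansion of the right side contains a factor $\Gamma$. The $n$-loop value of $\ell_A$ thus needs the vertices only to $n-1$ loops. With a prime denoting $\partial/\partial s$, the first term is
\begin{equation}
 \ell_A=m\Gamma\,(\bar\tau_A-\tau_A)+O(\Gamma^2)\,,\qquad
 \tau_A=\left.\frac{\sum_f\IM(F_f^*F_f')}{\|F\|^2}\right|_{s=m^2},
 \label{delay}
\end{equation}
and $\bar\tau_A$ is formed in the same way from $\bar F$. Here $\tau_A$ is the mean derivative of the phase of $F_f$, which is proportional to a time delay in the sense of Wigner \cite{Wigner}. So $\ell_A$ measures the CP-odd part of this delay in units of the lifetime.

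As a first application take a Dirac fermion at one loop. The tree functions for the two chiralities are $F^L={\cal V}\,(1,m/w)^T$ and $F^R={\cal V}\,(m/w,1)^T$. Hence $\tau_L+\tau_R$ is twice the mean phase derivative of ${\cal V}\,(1,1)^T$. In a renormalizable theory this amplitude, for a final state of definite parity, is one coupling constant times a real function of $w$. So $\tau_L+\tau_R=0$, and likewise $\bar\tau_L+\bar\tau_R=0$. Under the assumptions of Eq.~(\ref{exact}) we find $\RE\alpha_i=\ell_L+\ell_R=0$, which justifies the choice of Ref.~\cite{EMT} at one loop.

\section{Physical amplitudes under the symmetric and the present prescriptions}

\subsection{$W$ decay}

Eq.~(\ref{cond}) uses more than the propagator of $X$. The process $W^+\to e^+\nu_e$ shows that this cannot be avoided. Take the standard model with a real CKM matrix. Use the ordinary $R_\xi$ gauge for the neutral bosons, and for the charged ones use
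\begin{equation}
 {\cal L}_{gf}=-\frac1\xi\left|\partial^\mu W^+_\mu-i\xi M_W\varphi^++\eta\,Z^\mu W^+_\mu\right|^2 ,
\end{equation}
where $\varphi^+$ is the Goldstone field. This gauge is renormalizable by power counting. Imaginary $\eta$ gives a known nonlinear gauge \cite{BC}. We take $\eta$ real and of order $g$. Then CP exchanges $W^+$ with $W^-$ and sends $\eta$ to $-\eta$, so the $W$ propagator is even in $\eta$ to all orders. Any rule which uses only this propagator assigns the same WRC to the gauges $\eta$ and $-\eta$. The ratio ${\cal M}(\eta)/{\cal M}(-\eta)$ is then the same for all such rules, and we compute it with $\bar Z=Z$.

At $\eta=0$ we have $\partial_\eta\zeta=0$, so Eq.~(\ref{omega}) gives $\omega_W=-\Lambda$. After the ghost line is contracted, the operator $\delta\phi$ of Eq.~(\ref{nielsen}) is
\begin{equation}
 \delta W^+_\mu=(\partial_\mu-igc_WZ_\mu)\vartheta^++\cdots\,,\qquad
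 (\Box+\xi M_W^2)\,\vartheta^+=-Z^\nu W_\nu^+\,,
\end{equation}
with $c_W=M_W/M_Z$. The gradient is longitudinal, and the omitted terms do not contribute at one loop. The only transverse term comes from contracting the two $Z$ fields. In terms of the standard two-point integrals at $s=M_W^2$,
\begin{equation}
 \Lambda=-\frac{igc_W}{16\pi^2}\left[B_0(M_Z^2,\xi M_W^2)
 +\frac{B_{00}(\xi M_Z^2,\xi M_W^2)-B_{00}(M_Z^2,\xi M_W^2)}{M_Z^2}\right].
\end{equation}
Since $M_Z>M_W$, only the first $B_{00}$ can have an absorptive part. Above threshold $\IM B_{00}=-\pi\lambda^{3/2}(s,m_1^2,m_2^2)/(12s^2)$, where $\lambda$ is the K\"all\'en function. The stable leptons contribute only phases. For $\sqrt\xi\,(M_W+M_Z)<M_W$, for example $\xi=0.1$, Eq.~(\ref{dM}) gives at one loop
\begin{equation}
 \ln\left|\frac{{\cal M}(\eta)}{{\cal M}(-\eta)}\right|=-2\eta\,\RE\Lambda
 =\frac{\eta\,g\,c_W^3}{96\pi}\,\lambda^{3/2}(1,\xi,\xi/c_W^2)\neq0\,.
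 \label{Wresult}
\end{equation}
Hence \emph{no rule which computes the WRC of the $W$ from its propagator gives gauge-independent rates in all renormalizable gauges}.

\subsection{Top decay}

We now take the ordinary $R_\xi$ gauges and a complex CKM matrix $V$. As in Ref.~\cite{Kniehl} we use bare fields with diagonal bare masses, and we set $d=4-2\epsilon$. The indices $i,j$ label up-type quarks. The indices $k,l$ label down-type quarks, with squared masses $y_k$.

Write $G^{-1}=G_0^{-1}-\Sigma$ in the notation of Eq.~(\ref{matrix}). The CKM-dependent part of the one-loop self energy is
\begin{equation}
 \Sigma_{ij}=\sum_kV_{ik}V_{jk}^*\,U_iN_kU_j\,,\qquad
 U_i=\begin{pmatrix}1&0\\0&m_i\end{pmatrix},\qquad
 N_k=\begin{pmatrix}wL_k&S_k\\S_k&wR_k\end{pmatrix},
 \label{sigma}
\end{equation}
where $N_k$ does not depend on $m_i$ or $m_j$. The tree propagator satisfies
\begin{equation}
 g_j\equiv U_jG_{0j}U_j=\frac{w\,vv^T}{s-m_j^2}-\begin{pmatrix}0&1\\1&w\end{pmatrix},\qquad
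 v=\begin{pmatrix}1\\w\end{pmatrix},
 \label{g}
\end{equation}
and the second column of $g_j$ is $m_j^2v/(s-m_j^2)$. We will need two combinations,
\begin{align}
 \Pi_k&\equiv w\,v^TN_kv=\kappa s\left[2y_kI_0-\left(s+y_k+(d-2)M_W^2\right)I_1\right],\nonumber\\
 n_k&\equiv(N_kv)_2=\kappa\left[y_kI_0^\xi-sI_1^\xi\right],\qquad\qquad \kappa=\frac{g^2}{32\pi^2M_W^2}\,.
 \label{Pin}
\end{align}
These formulas are derived in Appendix A, where the one-loop integrals $I_n$ and $I_n^\xi$ are defined. The function $\Pi_k(s)$ is independent of $\xi$ for all $s$. The tree-level partial widths are given by $m_t\Gamma_k=-|V_{tk}|^2\,\IM\Pi_k$. Up to terms independent of $k$, the ultraviolet poles are
\begin{equation}
 \Pi_k^{\rm div}=s\beta_k\,,\qquad \beta_k=\frac{3\kappa y_k}{2\epsilon}\,,\qquad
 n_k^{\rm div}=\frac{\kappa y_k}{\epsilon}\,.
 \label{div}
\end{equation}

Time reversal transposes $G$ and replaces $V$ by $V^*$. A rephasing-invariant product of CKM elements can be complex only if it has at least four factors. The products which occur are $Q_{kjl}=V_{tk}V_{jk}^*V_{jl}V_{tl}^*$. Their imaginary parts are antisymmetric in $k,l$, and they vanish when summed over any one index. In terms of the Jarlskog invariant $J$ \cite{Jarlskog},
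\begin{equation}
 \sum_{j=u,c}\sum_{k,l}\IM Q_{kjl}\,\frac{a_k\,b_l}{s-m_j^2}=J\,h\,[a,b]\,,\qquad
 h=\frac1{s-m_u^2}-\frac1{s-m_c^2}\,,\qquad
 [a,b]=\begin{vmatrix}1&1&1\\a_1&a_2&a_3\\b_1&b_2&b_3\end{vmatrix}.
 \label{J}
\end{equation}

We first compute the ratio
\begin{equation}
 \rho=\frac{\zeta_t^L\,\bar\zeta_t^R}{\zeta_t^R\,\bar\zeta_t^L}
 =\left.\frac{G^{LR}_{tt}}{G^{RL}_{tt}}\right|_{s_p}
 =\left.\frac{m_t+\hat\Sigma_{12}}{m_t+\hat\Sigma_{21}}\right|_{s_p},\qquad
 \hat\Sigma=\Sigma_{tt}+\sum_{j=u,c}\Sigma_{tj}G_{0j}\Sigma_{jt}+\cdots\,.
\end{equation}
It is unchanged by Eq.~(\ref{scale}), and $\ln|\rho|=\ell_L-\ell_R$. The difference $\hat\Sigma_{12}-\hat\Sigma_{21}$ is odd under $V\to V^*$. It therefore starts at two loops, with four charged vertices on the open quark line. The emitted charges alternate along the line, so the two boson lines cannot cross. They form either a nested irreducible graph or the reducible chain shown in $\hat\Sigma$.

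In the nested graph the outer vertices couple to $d_{kL}$ and to $\sqrt{y_k}\,d_{kR}$, and otherwise depend on $k$ only through $V$. The inner line, of momentum $q$, is thus $g_kN_jg_l$, where Eqs.~(\ref{sigma}) and (\ref{g}) are used with up and down exchanged. The constant matrix in Eq.~(\ref{g}) drops out when we sum over $k$ and $l$ with weight $\IM Q_{kjl}$. What remains is proportional to
\begin{equation}
 \sum_{k,l}\IM Q_{kjl}\,\frac{\Pi_j(q^2)}{(q^2-y_k)(q^2-y_l)}=0\,.
\end{equation}
This is a cancellation of the kind found by Shabalin for the quark electric dipole moment \cite{Shabalin}.

In the chain, $N_k$ and $g_j$ are symmetric matrices and $Q_{ljk}=Q_{kjl}^*$. Hence
\begin{equation}
 \ln\rho=2i\sum\IM Q_{kjl}\,(N_kg_jN_l)_{12}
 =2i\sum\IM Q_{kjl}\,\frac{w\,(N_kv)_1\,n_l}{s-m_j^2}\,.
\end{equation}
Using $w(N_kv)_1=\Pi_k-sn_k$ and $[n,n]=0$, we obtain the complete two-loop result
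\begin{equation}
 \ln\rho=2iJ\,h\,[\Pi,n]\,.
 \label{rho}
\end{equation}
This and the following results are evaluated at $s=m_t^2$.

Next we compute $\ell_R$. Suppose for the moment that the assumptions of Eq.~(\ref{exact}) hold with the open channels $W^+d_k$. This is so, for example, if the hypercharge and color couplings vanish and the fermions are heavy and suitably split. The irreducible one-loop $tWd_k$ vertex contains a single CKM element. Mixing on the outgoing quark leg multiplies the tree amplitude by a constant. Mixing on the top leg enters through
\begin{equation}
 G^{LR}_{jt}=\frac{m_t}{s-m_t^2}\sum_lV_{jl}V_{tl}^*\left(\frac{\Pi_l}{s-m_j^2}-n_l\right),\qquad j=u,c\,.
\end{equation}
For $f=W^+d_k$ and $\phi_A=t_R$ we therefore have, through one loop,
\begin{equation}
 F_f=t_f(s)\,V_{tk}^*\left[1+e_f(s)+{\rm const}
 +\frac{i}{|V_{tk}|^2}\sum_{j,l}\IM Q_{kjl}\,\frac{\Pi_l(s)}{s-m_j^2}\right].
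 \label{F}
\end{equation}
Here $t_f$ is real, $e_f$ is even under $V\to V^*$, and $\bar F_f$ follows from $F_f$ by $V\to V^*$. Only the last term contributes to $\bar\tau_R-\tau_R$. The $O(\Gamma^2)$ terms of Eq.~(\ref{delay}) are needed only with tree vertices, and they cancel between $F$ and $\bar F$. Weighting the phase derivatives with $m_t\Gamma_k=-|V_{tk}|^2\IM\Pi_k$, we obtain
\begin{equation}
 \ell_R=\ln\left|\frac{Z^{R\half}_{tt}}{\bar Z^{R\half}_{tt}}\right|
 =2J\left[\,\IM\Pi\,,\,(h\,\RE\Pi)'\,\right].
 \label{ellR}
\end{equation}

For the physical parameters more channels are open and the $W$ is unstable, so this derivation does not apply. We now take Eq.~(\ref{ellR}) as the two-loop prescription, and prove directly that it is gauge independent and finite in the full standard model.

For gauge independence, Eq.~(\ref{omega}) gives
\begin{equation}
 2\,\RE\omega_t=\partial_\xi\ell_R-\RE\left[\frac{(\Lambda\zeta)^R_t}{\zeta^R_t}-\frac{(\bar\zeta\bar\Lambda)^R_t}{\bar\zeta^R_t}\right].
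\end{equation}
The first term vanishes because $\Pi_k$ is gauge independent. The bracket is odd under $V\to V^*$, so it needs four charged vertices. Since $t_R$ is an $SU(2)$ singlet, the BRST vertex ${\sf s}t_R$ is not one of them, and it supplies a further hypercharge or color coupling. The bracket is thus of higher than fourth order in the couplings. Hence $\RE\omega_t=0$ through two loops, for each of the gauge parameters.

For finiteness, write $\Pi_{ij}=\sum_kV_{ik}V_{jk}^*\Pi_k$, and define $\beta_{ij}$ in the same way. At one loop Eqs.~(\ref{sigma}) and (\ref{g}) give, for $j\neq t$,
\begin{equation}
 G^{RR}_{tj}=\frac{m_tm_j\,\Pi_{tj}}{w(s-m_t^2)(s-m_j^2)}\,,\qquad
 \zeta^R_j=\frac{m_j\,\Pi_{jt}}{m_t(m_t^2-m_j^2)}\,,\qquad
 \bar\zeta^R_j=\frac{m_j\,\Pi_{tj}}{m_t(m_t^2-m_j^2)}\,.
\end{equation}
Let $u_{R0}=(1+E)u_R$ relate the bare fields to the minimally renormalized ones. The conjugate fields are related by $1+E^\dagger$. Removing the pole of $G^{RR}_{tj}$ requires $E_{tj}=-m_tm_j\beta_{tj}/(m_t^2-m_j^2)$. The diagonal element $E_{tt}$ changes only the phase of $\zeta_t^R/\bar\zeta_t^R$. Therefore, at two loops,
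\begin{align}
 \ell_R-\ell_R^{\rm ren}&=\RE\sum_{j=u,c}\left(E_{tj}\zeta^R_j-E_{tj}^*\bar\zeta^R_j\right)\nonumber\\
 &=2\sum\IM Q_{kjl}\,\frac{m_j^2\,\beta_k\,\IM\Pi_l}{(m_t^2-m_j^2)^2}
 =2J\,(sh)'\,[\IM\Pi,\beta]\,.
 \label{ren}
\end{align}
This is exactly the part of Eq.~(\ref{ellR}) which comes from $\Pi^{\rm div}_k=s\beta_k$. So $\ell_R^{\rm ren}$ is given by Eq.~(\ref{ellR}) with the subtracted $\Pi_k$, and it is finite. The renormalized residue and vertices are also finite. \emph{With Eq.~(\ref{ellR}) the top-quark rates are therefore finite and gauge independent through two loops.} Eq.~(\ref{ren}) uses neither unitarity nor the decay vertices, so it is also an independent check of Eq.~(\ref{ellR}).

For comparison, consider the symmetric conditions
\begin{equation}
 \theta\,\ell_L+(1-\theta)\,\ell_R=0\,,\qquad 0\le\theta\le1\,.
 \label{theta}
\end{equation}
Eq.~(\ref{kniehl}) implies the case $\theta=0$, and $\alpha_t=0$ implies the case $\theta=\half$. Eqs.~(\ref{zhou}) imply all cases at once. To pass from Eq.~(\ref{ellR}) to Eq.~(\ref{theta}) one must multiply every top decay rate by $1-\Delta_\theta$, and every antitop decay rate by $1+\Delta_\theta$, where
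\begin{equation}
 \Delta_\theta=2J\left[\IM\Pi,(h\,\RE\Pi)'\right]-2\theta J\,h\,\IM[\Pi,n]\,.
\end{equation}
For $\xi M_W^2>m_t^2$ the $n_k$ are real, and Eq.~(\ref{div}) gives
\begin{equation}
 \Delta_\theta=\frac{\kappa J}{\epsilon}\left(3(sh)'-2\theta h\right)[\IM\Pi,y]+{\rm finite}\,.
 \label{pole}
\end{equation}
For $\theta=0$ this holds for every $\xi$. Appendix B shows that $(sh)'>0$, $h<0$ and $[\IM\Pi,y]\neq0$ for the physical masses, so the pole is present for all $\theta$. Moreover $\xi\partial_\xi I_n^\xi\to-1/(n+1)$ at large $\xi$ and $\epsilon=0$, which gives
\begin{equation}
 \lim_{\xi\to\infty}\xi\,\partial_\xi\Delta_\theta=2\theta\,\kappa J\,h\,[\IM\Pi,y]\,.
 \label{xidep}
\end{equation}
The other legs of $t\to W^+b$ cannot compensate these terms. In the corresponding formulas for the $b$ quark the absorptive parts vanish. The transverse $W$ does not mix, and its two-point functions contain no complex CKM product at this order.

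Thus \emph{each condition (\ref{theta}) makes the two-loop top decay rate ultraviolet divergent, and for $\theta\neq0$ also gauge dependent}. Imposing the case $\theta=0$ on minimally renormalized fields only replaces the divergence by a dependence on the renormalization scale, as Eq.~(\ref{ren}) shows. Finally, $|\rho|\neq1$ for large $\xi$, so Eqs.~(\ref{zhou}) are incompatible with the residue of the top propagator. The argument of Ref.~\cite{Zhou} assumes that only the moduli of the complex couplings enter the diagonal WRC. The chain graph violates this assumption.

\section{Conclusion}

The symmetric prescription $\bar Z=Z$, taken at the complex pole, is consistent to all orders when time reversal is a symmetry. In the standard model it fails at two loops, as do its weaker versions. Eqs.~(\ref{rho}) and (\ref{ellR}) give a consistent replacement for the top quark in terms of one-loop functions, with all masses kept. The effect is suppressed by $J$ and by the light-quark masses, so in the standard model it matters for consistency and not for numerical predictions.

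In a general theory no rule based on the particle's own propagator suffices, while Eq.~(\ref{cond}) gives finite and gauge-independent rates to all orders. When only two-body channels are open, it can be taken as the equality of the summed pole widths of particle and antiparticle. When many-body channels are open, the choice of ${\cal F}$ remains a convention. Different choices, and Eq.~(\ref{ellR}) at the physical masses, then differ by finite gauge-independent factors which we have not computed. These factors cancel between production and decay.

\vspace{5mm} {\bf \Large Appendix A} \vspace{2mm}

Here we derive Eqs.~(\ref{sigma}) and (\ref{Pin}). The charged interactions are
\begin{equation}
 {\cal L}=\frac{g}{\sqrt2}V_{ik}\,\bar u_i\left[\gamma^\mu\gamma_LW_\mu^+
 +\frac{m_i\gamma_L-\sqrt{y_k}\,\gamma_R}{M_W}\,\varphi^+\right]d_k+{\rm h.c.}
\end{equation}
Define
\begin{equation}
 I_n=\Gamma(\epsilon)(4\pi\mu^2)^\epsilon\int_0^1dx\,x^n\left[(1-x)y_k+xM_W^2-x(1-x)s-i0\right]^{-\epsilon},
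\end{equation}
and let $I_n^\xi$ be the same integral with $M_W^2\to\xi M_W^2$. Let $q$ be the momentum of the internal quark, and omit the factor $V_{ik}V_{jk}^*$.

The Goldstone graph has the numerator $\xslash q(y_k\gamma_L+m_im_j\gamma_R)-y_k(m_i\gamma_L+m_j\gamma_R)$. It gives
\begin{equation}
 \Sigma^\varphi=-\kappa\left[\xslash p\,(y_k\gamma_L+m_im_j\gamma_R)\,I_1^\xi-y_k(m_i\gamma_L+m_j\gamma_R)\,I_0^\xi\right].
\end{equation}
In the $W$ graph we split the propagator into its unitary-gauge part and a longitudinal part of squared mass $\xi M_W^2$. We use
$(\xslash p-\xslash q)\xslash q(\xslash p-\xslash q)=\xslash p\xslash q\xslash p-2q^2\xslash p+q^2\xslash q$.
Replacing $q^2$ by $y_k$ drops only terms independent of $k$. The result is
\begin{equation}
 \Sigma^W=\kappa\,\xslash p\gamma_L\left[-(d-2)M_W^2I_1-(s+y_k)(I_1-I_1^\xi)+2y_k(I_0-I_0^\xi)\right].
\end{equation}
The sum has the form (\ref{sigma}), with
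\begin{align}
 L_k&=\kappa\left[2y_kI_0-\left(s+y_k+(d-2)M_W^2\right)I_1+sI_1^\xi-2y_kI_0^\xi\right],\nonumber\\
 S_k&=\kappa\,y_kI_0^\xi\,,\qquad R_k=-\kappa I_1^\xi\,.
\end{align}
Eqs.~(\ref{Pin}) follow from $\Pi_k=s(L_k+2S_k+sR_k)$ and $n_k=S_k+sR_k$. Eq.~(\ref{div}) follows from the pole $1/((n+1)\epsilon)$ of $I_n$. Above the respective thresholds, and at $\epsilon=0$,
\begin{align}
 \IM\Pi_k&=-\frac{\pi\kappa}{2s}\,\lambda^{1/2}(s,y_k,M_W^2)\left[(s-y_k)^2+M_W^2(s+y_k)-2M_W^4\right],\nonumber\\
 \IM n_k&=-\frac{\pi\kappa}{2s}\,\lambda^{1/2}(s,y_k,\xi M_W^2)\,(s-y_k-\xi M_W^2)\,.
 \label{im}
\end{align}
The first line reproduces the known tree-level width of $t\to Wd_k$. With up and down exchanged, $-2\,\IM n_k$ reproduces the gauge-dependent absorptive part of $\delta Z^L$ found in Ref.~\cite{Zhou}.

\vspace{5mm} {\bf \Large Appendix B} \vspace{2mm}

Here we show that the coefficients in Eqs.~(\ref{pole}) and (\ref{xidep}) do not vanish. Since $m_u<m_c<m_t$,
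\begin{equation}
 h<0\,,\qquad (sh)'=\frac{m_c^2}{(m_t^2-m_c^2)^2}-\frac{m_u^2}{(m_t^2-m_u^2)^2}>0\,.
\end{equation}
Put $r=M_W^2/m_t^2$ and $x_k=y_k/m_t^2$. By Eq.~(\ref{im}), $\IM\Pi_k=-\half\pi\kappa m_t^4H(x_k)$, where
\begin{equation}
 H(x)=\sqrt\lambda\;T\,,\qquad \lambda=(1+r-x)^2-4r\,,\qquad T=(1-x)^2+r(1+x)-2r^2\,.
\end{equation}
Its second derivative is
\begin{equation}
 \frac{d^2H}{dx^2}=2\sqrt\lambda+\frac{2(1+r-x)(2-2x-r)}{\sqrt\lambda}-\frac{4rT}{\lambda^{3/2}}\,.
\end{equation}
The physical masses lie in the range $0<r\le1/4$, $0\le x\le0.01$. There $0.53<\lambda\le1$ and $T<1.13$. The second term is larger than $3.4$, and the modulus of the third is smaller than $3$. So $H$ is strictly convex, and the three distinct points $(y_k,\IM\Pi_k)$ are not collinear. Hence $[\IM\Pi,y]\neq0$.

\end{document}
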